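\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\Ap}{\mathcal A^+}
\newcommand{\App}{\mathcal A^{++}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bp}{\mathcal B^+}
\newcommand{\Bpp}{\mathcal B^{++}}
\newcommand{\Kw}{\mathcal K_\omega}
\newcommand{\pos}{\mathopen]0,\infty\mathclose[}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title[Maps preserving the norm of a mean]{Maps on positive cones in $C^*$-algebras preserving the norm of a mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surjective map between the positive definite cones of unital $C^*$-algebras which preserves the norm of a nontrivial Kubo-Ando mean extends to a Jordan *-isomorphism. This solves a problem of Moln\'ar and of Dong, Li, Moln\'ar and Wong, with no restriction on the algebras and no symmetry assumption on the mean. The conclusion in fact holds for every monotone function of two positive definite elements which agrees on commuting pairs with the norm of a scalar mean. We also treat quasi-arithmetic, Wasserstein and spectral geometric means as well as positive semidefinite cones, and we find all Kubo-Ando means whose norm determines the order.
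\end{abstract}

\maketitle

\section{Introduction and statements of the results}

By a \emph{scalar mean} we understand a continuous function $m:\pos^2\to\pos$ which is strictly increasing in each variable and satisfies $m(t,t)=t$. Functional calculus defines $m(A,B)$ for commuting positive definite operators $A,B$. There are many ways of extending this to noncommuting pairs. The question of this paper is whether a single number, the norm of the mean of $A$ and $B$, retains enough information to recover the linear and the Jordan structure of the underlying algebra.

The best known extensions are the means of Kubo and Ando \cite{KA}. Such a mean $\sigma$ is a binary operation on the positive operators of a Hilbert space which is increasing in both variables and strongly continuous along decreasing sequences. For invertible $A$ it is given by
\begin{equation}\label{E:KA}
A\sigma B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},
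\end{equation}
where the representing function $f:[0,\infty\mathclose[\to[0,\infty\mathclose[$ is continuous and operator monotone, and $f(1)=1$. The transpose $(A,B)\mapsto B\sigma A$ is again a Kubo-Ando mean, represented by $tf(1/t)$. Hence $A\sigma B$ is norm continuous in either variable when the other one is fixed and invertible. We call $\sigma$ \emph{nontrivial} if it is neither of the operations $A\sigma B=A$, $A\sigma B=B$. A nonconstant operator monotone function is strictly increasing, so for nontrivial $\sigma$ the function $m(s,t)=sf(t/s)$ is a scalar mean, and $A\sigma B=m(A,B)$ for commuting positive definite $A,B$.

Our $C^*$-algebras have a unit, denoted by $I$. We write $\Ap$ for the cone of positive elements of $\A$, $\App$ for the set of invertible elements of $\Ap$, and $\spec A$ for the spectrum of $A$. A Jordan *-isomorphism is a linear bijection which preserves adjoints and squares. It is an isometry and respects all Kubo-Ando means of positive definite elements, so its restriction $\phi:\App\to\Bpp$ satisfies
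\begin{equation}\label{E:problem}
\|\phi(A)\sigma\phi(B)\|=\|A\sigma B\|,\quad A,B\in\App.
\end{equation}

Moln\'ar \cite{M21} and Dong, Li, Moln\'ar and Wong \cite{DLMW} raised the problem whether every surjective solution of \eqref{E:problem} arises in this way; see \cite{CH2} for its formulation for general symmetric means. The answer is known to be positive for special means, among them the weighted geometric means \cite{CMM} and the arithmetic mean \cite{DLMW}. Hatori and Oi \cite{HO} have recently studied order isomorphisms of positive cones in algebras without unit and carried the arithmetic case over to that setting. The harmonic mean was treated in \cite{DLMW} for $AW^*$-algebras and for commutative algebras. The most general answer we know of is due to Chetcuti and Healey \cite{CH2}, and covers symmetric means on $AW^*$-algebras. Our first theorem removes both restrictions.

\begin{theorem}\label{T:1}
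Let $\sigma,\tau$ be nontrivial Kubo-Ando means, let $\A,\B$ be $C^*$-algebras, and let $\phi:\App\to\Bpp$ be surjective. Then
\[
\|\phi(A)\tau\phi(B)\|=\|A\sigma B\|,\quad A,B\in\App,
\]
holds if and only if $\sigma=\tau$ and $\phi$ extends to a Jordan *-isomorphism from $\A$ onto $\B$.
\end{theorem}

Very little of the Kubo-Ando theory is responsible for this. Given a scalar mean $m$, call a function $N:\App\times\App\to\mathbb R$ a \emph{monotone extension} of $m$ if
\begin{itemize}
\item[(a)] $N(A,B)=\|m(A,B)\|$ whenever $A$ and $B$ commute;
\item[(b)] $N(A,B)\leq N(C,D)$ whenever $A\leq C$ and $B\leq D$.
\end{itemize}
We do not ask $m$ to be homogeneous, symmetric, concave or differentiable. Nor do we ask $N$ to be continuous, unitarily invariant, or the norm of any natural operation.

\begin{theorem}\label{T:2}
Let $\A,\B$ be $C^*$-algebras. Let $N$ on $\App$ and $N'$ on $\Bpp$ be monotone extensions of scalar means $m$ and $m'$, respectively. If $\phi:\App\to\Bpp$ is surjective and
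\begin{equation}\label{E:pres}
N'(\phi(A),\phi(B))=N(A,B),\quad A,B\in\App,
\end{equation}
then $m=m'$ and $\phi$ extends to a Jordan *-isomorphism from $\A$ onto $\B$.
\end{theorem}

The theorem also applies to a monotone mean $M$ of several variables, as soon as $N(A,B)=\|M(A,B,\ldots,B)\|$ satisfies (a).

Condition (b) cannot be omitted. For a positive definite $n\times n$ matrix $A$, $n\geq2$, let $V_s(A)$ be its spectral subspace for $[s,\infty\mathclose[$. The function
\[
N(A,B)=\max\{m(s,t)\,:\,V_s(A)\cap V_t(B)\neq\{0\}\}
\]
satisfies (a). For any invertible matrix $T$, it is preserved by the bijection $\phi$ determined by $V_s(\phi(A))=TV_s(A)$, $s>0$. If $T$ does not preserve orthogonality, then the values of $\phi$ at the matrices $I+P$, with $P$ a rank-one projection, show that $\phi$ has no extension to a Jordan *-isomorphism.

We next consider three families of means outside the Kubo-Ando class. Fix $0<t<1$. A continuous strictly monotone function $u:\pos\to\mathbb R$ generates the weighted quasi-arithmetic mean
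\[
Q_{u,t}(A,B)=u^{-1}\bigl((1-t)u(A)+tu(B)\bigr).
\]
The conventional power means and the log-Euclidean mean are of this kind. Further, put
\begin{equation}\label{E:Y}
Y=A^{-1/2}(A^{1/2}BA^{1/2})^{1/2}A^{-1/2},\qquad T=(1-t)I+tY,
\end{equation}
so that $YAY=B$. The weighted Wasserstein mean \cite{BJL} and the weighted spectral geometric mean \cite{LL} are
\[
W_t(A,B)=TAT,\qquad S_t(A,B)=Y^tAY^t.
\]
Preserver problems for $S_{1/2}$ were studied in \cite{LMW}.

\begin{theorem}\label{T:3}
Let $M$ be any of the means $Q_{u,t}$, $W_t$, $S_t$, and let $\A,\B$ be $C^*$-algebras. A surjective map $\phi:\App\to\Bpp$ satisfies
\[
\|M(\phi(A),\phi(B))\|=\|M(A,B)\|,\quad A,B\in\App,
\]
if and only if it extends to a Jordan *-isomorphism from $\A$ onto $\B$.
\end{theorem}

There is a counterpart of Theorem \ref{T:1} for positive semidefinite cones. The Kubo-Ando mean of two noninvertible elements is defined by a strong limit, so here we let the algebras act on Hilbert spaces. The choice of the representations plays no role in the result.

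\begin{theorem}\label{T:4}
Let $\sigma$ be a nontrivial Kubo-Ando mean, and let $\A,\B$ be $C^*$-algebras of Hilbert space operators containing the respective identity operators. If $\phi:\Ap\to\Bp$ is surjective and
\[
\|\phi(A)\sigma\phi(B)\|=\|A\sigma B\|,\quad A,B\in\Ap,
\]
then $\phi$ extends to a Jordan *-isomorphism from $\A$ onto $\B$.
\end{theorem}

Earlier work on \eqref{E:problem} relies on the following notion from \cite{M21}. The mean $\sigma$ is \emph{order determining} on $\A$ if, for all $A,B\in\App$,
\[
A\leq B\iff \|A\sigma X\|\leq\|B\sigma X\|\ \text{ for every }X\in\App.
\]
Chetcuti and Healey \cite{CH1} showed that symmetric means have this property. Our last result settles the matter for all means.

\begin{theorem}\label{T:5}
Let $\sigma$ be a nontrivial Kubo-Ando mean with representing function $f$, and let $\A$ be a $C^*$-algebra of dimension at least $2$. Then $\sigma$ is order determining on $\A$ if and only if $f(0)=0$ or $f$ is unbounded.
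\end{theorem}

For instance, the mean represented by $(1+2t)/(2+t)$ is not order determining.

Our starting point is an idea from Moln\'ar's paper \cite{M20} on maps preserving power means, namely that order information can be extracted from the preserved operation. In the proof of Theorem 5 there, rank-one projections are recognized from the operation, and the mean of $A$ and such a projection gives the strength of $A$ along it in the sense of Busch and Gudder \cite{BG}. Strengths determine the order, and a structure theorem for order isomorphisms completes the argument. In our situation only a norm is preserved, there may be no projections, and there is no formula for $N$. We replace rank-one projections by pure states. Instead of the strength itself we can only locate a number between the strength and the expectation value, and the main point is that this suffices.

\section{Proofs}

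We use the following standard facts. A Jordan *-isomorphism $J$ is a unital isometry, satisfies $J(XYX)=J(X)J(Y)J(X)$, and commutes with the continuous functional calculus of self-adjoint elements. It therefore respects the means given by \eqref{E:KA} as well as $Q_{u,t},W_t,S_t$, which proves the `if' parts of Theorems \ref{T:1} and \ref{T:3}. By Kadison's theorem \cite[Corollary 5]{Kad}, a unital linear bijection between $C^*$-algebras which preserves positivity in both directions is a Jordan *-isomorphism.

The least and the greatest spectral values of a self-adjoint element are attained at pure states, so pure states determine its norm and its positivity. For a pure state $\omega$ of $\A$ put
\[
\Kw=\{K\in\Ap\,:\,\omega(K)=0\}.
\]
If $K\in\Kw$, then $0\in\spec K$ and $\omega(g(K))=g(0)$ for every continuous function $g$. The kernel of $\omega$ equals $L+L^*$, where $L=\{X:\omega(X^*X)=0\}$; see \cite[Section 5.3]{Mur}. By the Cauchy-Schwarz inequality it follows that
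\begin{equation}\label{E:unique}
\omega\text{ is the only state which vanishes on }\Kw.
\end{equation}

The \emph{strength} of $A\in\Ap$ along $\omega$ is the decreasing limit
\[
\lambda(A,\omega)=\lim_{\epsilon\downarrow0}\frac1{\omega((A+\epsilon I)^{-1})}.
\]
For vector states this is the quantity of \cite{BG}. If $A$ is invertible, then $\lambda(A,\omega)=1/\omega(A^{-1})\geq\min\spec A$. For $A\in\App$ we denote by $F(A)$ the nonempty set of pure states $\omega$ with $\omega(A)=\|A\|$. Such an $\omega$ satisfies $\lambda(A,\omega)=\|A\|$. Note also that, for $K\in\Kw$, the set $F((I+K)^{-1})$ consists exactly of the pure states vanishing at $K$.

The first lemma is a version of the excision property of pure states \cite{AAP}.

\begin{lemma}\label{L:exc}
Let $\omega$ be a pure state of $\A$, let $S\in\A$ be self-adjoint, and let $\mu>\omega(S)$. Then $S\leq\mu I+K$ for some $K\in\Kw$.
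\end{lemma}

\begin{proof}
The set $\Gamma$ of states $\rho$ with $\rho(S)\geq\mu$ is weak* compact and does not contain $\omega$. By \eqref{E:unique}, each $\rho\in\Gamma$ is strictly positive at some element of $\Kw$. By compactness, a large multiple of a finite sum of such elements is a $K\in\Kw$ with $\rho(K)\geq\|S\|+|\mu|$ for all $\rho\in\Gamma$. Then $\rho(S)\leq\mu+\rho(K)$ for every state $\rho$.
\end{proof}

The next lemma says that $A$ is determined by any choice of one point from each of the intervals $[\lambda(A,\omega),\omega(A)]$. The device of cutting the spectrum into short intervals and summing second order estimates was used by Hayashi \cite{Hay} in a related uniqueness problem.

\begin{lemma}\label{L:unique}
Let $A,C\in\Ap$. If $\lambda(A,\omega)\leq\omega(C)$ and $\lambda(C,\omega)\leq\omega(A)$ for all pure states $\omega$, then $A=C$.
\end{lemma}

\begin{proof}
Irreducible representations separate the points of $\A$. We may therefore assume that $A,C$ are operators and that the hypothesis holds for all vector states. Let $\eta$ be a vector with $A\eta\neq0$, and let $\omega$ be the state given by $A\eta/\|A\eta\|$. Since $A^2(A+\epsilon I)^{-1}\leq A$, we have $\lambda(A,\omega)\geq\|A\eta\|^2/\langle A\eta,\eta\rangle$. Hence, for all $u>0$,
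\[
\langle ACA\eta,\eta\rangle\geq\frac{\langle A^2\eta,\eta\rangle^2}{\langle A\eta,\eta\rangle}\geq2u\langle A^2\eta,\eta\rangle-u^2\langle A\eta,\eta\rangle.
\]
The roles of $A$ and $C$ can be interchanged, so
\begin{equation}\label{E:tangent}
ACA\geq2uA^2-u^2A,\qquad CAC\geq2uC^2-u^2C,\qquad u>0.
\end{equation}

Put $D=C-A$ and suppose that $r=\|A\|>0$. Consider an interval of length $\delta$ contained in $\mathopen]2r/3,r]$. Let $E$ be the corresponding spectral projection of $A$, and let $u$ be a point of the interval. Then $Z=2uI-A\geq(r/3)I$. The second inequality in \eqref{E:tangent} reads $CZC\leq u^2C$. Thus the positive operator $R=Z^{1/2}CZ^{1/2}$ satisfies $R^2\leq u^2R$, whence $R\leq u^2I$ and $C\leq u^2Z^{-1}$. It follows that
\[
P=u^2Z^{-1}-C=(A-uI)^2Z^{-1}-D
\]
satisfies $0\leq P\leq3rI$. The first inequality in \eqref{E:tangent} reads $ADA\geq-A(A-uI)^2$. As $A\geq 2r/3$ on the range of $E$, it gives $EDE\geq-(3\delta^2/r)E$. Moreover,
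\[
\|(A-uI)^2Z^{-1}E\|\leq3\delta^2/r\leq\delta.
\]
Consequently $\|EPE\|\leq6\delta^2/r$ and $\|PE\|^2\leq\|P\|\,\|EPE\|\leq18\delta^2$. We conclude that $\|DE\|\leq6\delta$.

Now divide $\mathopen]2r/3,r]$ into $n$ disjoint intervals of equal length, with spectral projections $E_1,\ldots,E_n$. Their sum $E_0$ does not depend on $n$, and
\[
\|DE_0\|^2=\|DE_0D\|\leq\sum_{j=1}^n\|DE_j\|^2\leq\frac{4r^2}{n}.
\]
Hence $DE_0=0$. In particular, $E_0$ commutes with $C$. The restrictions of $A$ and $C$ to the range of $I-E_0$ again satisfy \eqref{E:tangent}, and the restriction of $A$ has norm at most $2r/3$. Repeating the argument, we find that $D$ vanishes on the closure of the range of $A$. Then $\ker A$ reduces $C$, and on this subspace \eqref{E:tangent} gives $2C^2\leq uC$ for all $u>0$. Thus $C=0$ there, and $D=0$.
\end{proof}

Theorems \ref{T:1}--\ref{T:3} will be deduced from one proposition. It concerns functions $N:\App\times\App\to\mathbb R$ with the following properties relative to a scalar mean $m$.
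\begin{itemize}
\item[(P1)] $N(A,B)\geq m(\lambda(A,\omega),\lambda(B,\omega))$ for all $A,B\in\App$ and all pure states $\omega$.
\item[(P2)] $N(A,B)\leq m(\|A\|,\|B\|)$ for all $A,B\in\App$, and the inequality is strict if $F(A)\cap F(B)=\emptyset$.
\item[(P3)] For every $A\in\App$, pure state $\omega$ and number $\mu>\omega(A)$, there is $X\in\App$ such that $\omega\in F(X)$ and $N(A,X)\leq m(\mu,\|X\|)$.
\end{itemize}
The first part of its proof adapts the peak set technique familiar from function algebras; compare the commutative results in \cite{DLMW}.

\begin{proposition}\label{P:main}
Assume that $N$ on $\App$ and $N'$ on $\Bpp$ have the properties {\rm(P1)--(P3)} relative to the same scalar mean $m$. Then every surjection $\phi:\App\to\Bpp$ satisfying \eqref{E:pres} extends to a Jordan *-isomorphism.
\end{proposition}

\begin{proof}
By (P1) and (P2), the equality $N(A,B)=m(\|A\|,\|B\|)$ holds exactly when $F(A)$ meets $F(B)$, and similarly for $N'$. In particular $N(A,A)=\|A\|$. So $\phi$ preserves the norm, and $F(A)$ meets $F(B)$ if and only if $F(\phi(A))$ meets $F(\phi(B))$.

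We claim that $F(A)\subset F(B)$ if and only if every set $F(X)$ which meets $F(A)$ also meets $F(B)$. Necessity is clear. If $\omega\in F(A)\setminus F(B)$, Lemma \ref{L:exc} gives $\mu<\|B\|$ and $K\in\Kw$ with $B\leq\mu I+K$. Then $F((I+K)^{-1})$ contains $\omega$ and is disjoint from $F(B)$. This proves the claim, and the surjectivity of $\phi$ yields
\begin{equation}\label{E:incl}
F(A)\subset F(B)\iff F(\phi(A))\subset F(\phi(B)).
\end{equation}

Call pure states $\omega$ of $\A$ and $\omega'$ of $\B$ \emph{associated} if
\[
\omega\in F(A)\iff\omega'\in F(\phi(A)),\quad A\in\App.
\]
We show that every pure state of either algebra is associated with some pure state of the other. Fix $\omega$. If it belongs to $F(A_1),\ldots,F(A_n)$, then $\|\sum_jA_j\|=\sum_j\|A_j\|$, and so $F(\sum_jA_j)\subset F(A_i)$ for every $i$. By \eqref{E:incl}, the sets $F(\phi(A_i))$ have a common element. Thus the weak* closed faces
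\[
\{\rho\,:\,\rho(\phi(A))=\|\phi(A)\|\},\qquad A\in\App,\ \omega\in F(A),
\]
of the state space of $\B$ have the finite intersection property. Their intersection is a nonempty closed face, and so it contains a pure state $\omega'$. Hence $\omega\in F(A)$ implies $\omega'\in F(\phi(A))$.

The same argument, with a preimage of $\sum_j\phi(A_j)$ in place of $\sum_jA_j$, shows that for any pure state $\omega'$ of $\B$ there is a pure state $\omega''$ of $\A$ such that $\omega'\in F(\phi(A))$ implies $\omega''\in F(A)$. Performing the two steps in succession and taking $A=(I+K)^{-1}$, $K\in\Kw$, we get $\omega''=\omega$ from \eqref{E:unique}. So $\omega$ and $\omega'$ are associated. Performing them in the opposite order and using surjectivity, we find an associate for every pure state of $\B$.

Let $\omega,\omega'$ be associated, let $A\in\App$ and $\mu>\omega(A)$, and choose $X$ as in (P3). Then $\omega'\in F(\phi(X))$, so $\lambda(\phi(X),\omega')=\|X\|$. By (P1) for $N'$,
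\[
m(\lambda(\phi(A),\omega'),\|X\|)\leq N'(\phi(A),\phi(X))=N(A,X)\leq m(\mu,\|X\|).
\]
Since $m$ is strictly increasing, $\lambda(\phi(A),\omega')\leq\mu$. As $\phi$ is onto, we can argue in the same way with the algebras interchanged. We obtain
\begin{equation}\label{E:key}
\lambda(\phi(A),\omega')\leq\omega(A),\qquad\lambda(A,\omega)\leq\omega'(\phi(A))
\end{equation}
for all $A\in\App$ and all associated pairs. These inequalities imply $\min\spec\phi(A)=\min\spec A$. Together with $\|\phi(A)\|=\|A\|$, this gives $\|\phi(A)-I\|=\|A-I\|$.

We now differentiate $\phi$ at $I$. If $\|A-I\|\leq1/2$, then the inequality $1/x\geq2-x$, $x>0$, shows that
\[
\omega(A)-\lambda(A,\omega)\leq\omega(A+A^{-1}-2I)=\omega\bigl((A-I)^2A^{-1}\bigr)\leq2\|A-I\|^2.
\]
The same estimate holds for $\phi(A)$ and $\omega'$. So \eqref{E:key} gives
\begin{equation}\label{E:second}
|\omega'(\phi(A))-\omega(A)|\leq2\|A-I\|^2\quad\text{if }\|A-I\|\leq1/2.
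\end{equation}
For self-adjoint $S\in\A$ and small $\epsilon>0$, put $S_\epsilon=(\phi(I+\epsilon S)-I)/\epsilon$. Then $|\omega'(S_\epsilon)-\omega(S)|\leq2\epsilon\|S\|^2$ for all associated pairs. Every pure state of $\B$ occurs in such a pair, hence $\|S_\epsilon-S_\delta\|\leq2(\epsilon+\delta)\|S\|^2$. Therefore the norm limit $J(S)=\lim_{\epsilon\downarrow0}S_\epsilon$ exists, and
\begin{equation}\label{E:J}
\omega'(J(S))=\omega(S)\quad\text{for all associated }\omega,\omega'.
\end{equation}
This identity shows that $J$ is real linear, unital and isometric, and that $J(S)\geq0$ if and only if $S\geq0$.

Given a self-adjoint $S'\in\B$, choose $A_\epsilon\in\App$ with $\phi(A_\epsilon)=I+\epsilon S'$ for small $\epsilon>0$. In the same way, \eqref{E:second} shows that $(A_\epsilon-I)/\epsilon$ converges to an element $S$ with $\omega(S)=\omega'(S')$ for all associated pairs. Then $J(S)=S'$. By Kadison's theorem, the complex linear extension of $J$ is a Jordan *-isomorphism from $\A$ onto $\B$.

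Finally, let $A\in\App$ and $C=J^{-1}(\phi(A))$. Since $J$ preserves inverses, \eqref{E:key} and \eqref{E:J} give $\lambda(C,\omega)\leq\omega(A)$ and $\lambda(A,\omega)\leq\omega(C)$ for every pure state $\omega$ of $\A$. By Lemma \ref{L:unique} we have $C=A$, that is, $\phi(A)=J(A)$.
\end{proof}

To obtain (P3) for monotone extensions, we use the following condition on $m$:
\begin{equation}\label{E:L}
\text{for all }\mu,R>0\text{ there are }s,\epsilon>0\text{ such that }m(R,\epsilon)\leq m(\mu,s).
\end{equation}

\begin{lemma}\label{L:mono}
Let $N$ be a monotone extension of a scalar mean $m$.
\begin{itemize}
\item[(i)] $N$ has the properties {\rm(P1)} and {\rm(P2)}.
\item[(ii)] If $m$ satisfies \eqref{E:L}, then $N$ has the property {\rm(P3)}.
\item[(iii)] At least one of $m$ and its transpose $(s,t)\mapsto m(t,s)$ satisfies \eqref{E:L}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0<a<\lambda(A,\omega)$ and $0<b<\lambda(B,\omega)$. Apply Lemma \ref{L:exc} to $A^{-1}$ and to $B^{-1}$, and add the two resulting elements of $\Kw$. This gives $K\in\Kw$ with $A^{-1}\leq a^{-1}I+K$ and $B^{-1}\leq b^{-1}I+K$. Since $0\in\spec K$, we get
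\[
N(A,B)\geq\bigl\|m\bigl((a^{-1}I+K)^{-1},(b^{-1}I+K)^{-1}\bigr)\bigr\|\geq m(a,b),
\]
and (P1) follows from the continuity of $m$.

The inequality in (P2) results from $A\leq\|A\|I$ and $B\leq\|B\|I$. Suppose that $F(A)\cap F(B)=\emptyset$, and put $S=\|A\|I-A$, $T=\|B\|I-B$. No pure state vanishes at $S+T$, so $S+T\geq\delta I$ for some $0<\delta<\|A\|$. For $0<\epsilon\leq1$ we have $T\geq\epsilon T\geq\epsilon(\delta I-S)$, that is, $B\leq\|B\|I+\epsilon(S-\delta I)$. The right-hand side commutes with $A$, and therefore
\[
N(A,B)\leq\max_{x\in\spec S}m\bigl(\|A\|-x,\|B\|+\epsilon(x-\delta)\bigr).
\]
For $x<\delta$ the value on the right is less than $m(\|A\|,\|B\|)$. For $x\geq\delta$ it is at most $m(\|A\|-\delta,\|B\|+\epsilon\|A\|)$, which is also less than $m(\|A\|,\|B\|)$ when $\epsilon$ is small. This proves (P2).

(ii) Choose $\omega(A)<\mu_0<\mu$ and $K\in\Kw$ with $A\leq\mu_0I+K$. Take $s,\epsilon$ from \eqref{E:L} for $R=\mu_0+\|K\|$. Increasing $s$, we may assume that $s\geq\epsilon$. Let $g:[0,\infty\mathclose[\to[\epsilon,s]$ be continuous, with $g(0)=s$ and $g(x)=\epsilon$ for $x\geq\mu-\mu_0$. Then $X=g(K)$ belongs to $\App$, we have $\omega(X)=\|X\|=s$, and
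\[
N(A,X)\leq\max_{x\in\spec K}m(\mu_0+x,g(x))\leq\max\{m(\mu,s),m(R,\epsilon)\}=m(\mu,s).
\]

(iii) If \eqref{E:L} fails, there are $\mu_1,R_1>0$ such that $m(\mu_1,R)<m(R_1,\mu)$ for all $R,\mu>0$. Then the transpose satisfies \eqref{E:L} with $\epsilon=\mu_1$ and $s=R_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
In the situation of Theorem \ref{T:2}, putting $B=A$ in \eqref{E:pres} gives $\|\phi(A)\|=\|A\|$. The number $m(s,t)$ is the maximum of $N(A,B)$ over all pairs with $\|A\|=s$, $\|B\|=t$, and the same holds for $m'$ and $N'$. Since $\phi$ is onto, $m=m'$. Interchanging the two variables in both $N$ and $N'$ if necessary, we may assume by Lemma \ref{L:mono} that both functions have the properties (P1)--(P3). Proposition \ref{P:main} now proves Theorem \ref{T:2}.

If $\sigma$ is a nontrivial Kubo-Ando mean with representing function $f$, then $\|A\sigma B\|$ is a monotone extension of $m(s,t)=sf(t/s)$, and $m$ determines $\sigma$. So the `only if' part of Theorem \ref{T:1} is a special case.
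\end{proof}

For the Wasserstein and spectral geometric means we check (P1)--(P3) directly, without any appeal to monotonicity.

\begin{proof}[Proof of Theorem \ref{T:3}]
Let first $M=Q_{u,t}$. Replacing $u$ by $-u$ if necessary, we assume that $u$ is increasing. Its range is an open interval $U$. There is an operator monotone bijection $v:\pos\to U$, namely the logarithm if $U=\mathbb R$, and a fractional linear function otherwise. The function
\[
N(A,B)=\|Q_{v,t}(A,B)\|=v^{-1}\bigl(\max\spec((1-t)v(A)+tv(B))\bigr)
\]
is a monotone extension of a scalar mean. The increasing homeomorphism $g=v^{-1}\circ u$ of $\pos$ satisfies $N(g(A),g(B))=g(\|Q_{u,t}(A,B)\|)$. Hence the surjection $A\mapsto g(\phi(g^{-1}(A)))$ preserves $N$, and by Theorem \ref{T:2} it extends to a Jordan *-isomorphism $J$. As $J$ commutes with functional calculus, $\phi=J$ on $\App$.

Next let $M=W_t$ and $m(a,b)=((1-t)\sqrt a+t\sqrt b)^2$. We use the notation \eqref{E:Y}. If $w=\|TAT\|$, then $A\leq wT^{-2}$ and $B=YAY\leq wY^2T^{-2}$. Taking square roots, we get
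\[
(1-t)A^{1/2}+tB^{1/2}\leq\sqrt w\,((1-t)I+tY)T^{-1}=\sqrt w\,I.
\]
Jensen's inequality gives $\omega(A^{1/2})\geq\lambda(A,\omega)^{1/2}$, and similarly for $B$, so (P1) holds. For any state $\rho$, the triangle inequality for the seminorm $Z\mapsto\rho(Z^*AZ)^{1/2}$ gives
\begin{equation}\label{E:W}
\rho(W_t(A,B))\leq m(\rho(A),\rho(B)).
\end{equation}
Choosing $\rho\in F(W_t(A,B))$, we obtain (P2).

To prove (P3), take $\omega(A)<\mu_0<\mu$ and $K\in\Kw$ with $A\leq\mu_0I+K$. Let $X=s(I+K)^{-1}$, so that $\omega(X)=\|X\|=s$. If a state $\rho$ satisfies $\rho(K)\leq\mu-\mu_0$, then $m(\rho(A),\rho(X))\leq m(\mu,s)$. Since $(I+K)^{-1}\leq I-K/(1+\|K\|)$, all other states satisfy $\rho(X)\leq\kappa s$, with $0<\kappa<1$ independent of $\rho$ and $s$. For large $s$ we have $m(\|A\|,\kappa s)\leq m(\mu,s)$, and (P3) follows from \eqref{E:W}.

Finally, let $M=S_t$ and $m(a,b)=a^{1-t}b^t$. If $w=\|Y^tAY^t\|$, then $A\leq wY^{-2t}$ and $B\leq wY^{2-2t}$. Hence $(1-t)\log A+t\log B\leq(\log w)I$, and (P1) follows from $\omega(\log A)\geq\log\lambda(A,\omega)$ and the same inequality for $B$. Since $S_t(aA,bB)=m(a,b)S_t(A,B)$, it is enough to check (P2) when $\|A\|=\|B\|=1$. The element $R=Y^tT^{-1}$ is a positive contraction and $S_t(A,B)=RW_t(A,B)R$. So (P2) for $S_t$ follows from (P2) for $W_t$.

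As for (P3), let $a=\omega(A)$ and choose $0<\eta<a/2$ with $(a+2\eta)(a-2\eta)^{-t}<\mu^{1-t}$. Lemma \ref{L:exc}, applied to $A$ and to $-A$, gives $K\in\Kw$ such that
\[
(a-\eta)I-K\leq A\leq(a+\eta)I+K.
\]
Represent $\A$ faithfully on a Hilbert space, and let $E$ be the spectral projection of $K$ for $[0,\eta]$. Then $(a-2\eta)E\leq EAE\leq(a+2\eta)E$. Let $G$ be the positive part of $I-K/\eta$, so that $G=EGE$ and $\omega(G)=\|G\|=1$. Define $Y$ by \eqref{E:Y} with $B=G$. From $YAY=G$ we get $Y(I-E)=0$, and hence $(a-2\eta)Y^2\leq G\leq I$. It follows that
\[
\|Y^tAY^t\|\leq(a+2\eta)\|Y\|^{2t}<\mu^{1-t}.
\]
For fixed $A$, the expression $Y^tAY^t$ is norm continuous in $B\in\Ap$. Thus $X=(1-\epsilon)G+\epsilon I$ satisfies (P3) for small $\epsilon>0$.

In the last two cases Proposition \ref{P:main} completes the proof.
\end{proof}

We now pass to positive semidefinite cones.

\begin{proof}[Proof of Theorem \ref{T:4}]
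Let $m$ be the scalar mean of $\sigma$. Replacing $\sigma$ by its transpose if necessary, we assume that $N(A,B)=\|A\sigma B\|$ has the properties (P1)--(P3) on both positive definite cones. The assertion of (P3) then holds for all $A\in\Ap$: apply it to $A+\epsilon I$, where $0<\epsilon<\mu-\omega(A)$, and use monotonicity. Since $A\sigma A=A$, the map $\phi$ preserves the norm.

An element $A\in\Ap$ is invertible if and only if there is $\mu>0$ such that
\[
\|A\sigma X\|>m(\mu,\|X\|)\quad\text{for all nonzero }X\in\Ap.
\]
Indeed, if $A\geq aI$ with $a>0$, then $\|A\sigma X\|\geq\|(aI)\sigma X\|=m(a,\|X\|)$, and $\mu=a/2$ will do. If $A$ is not invertible, then some pure state vanishes at $A$, and (P3) excludes every $\mu>0$. The same criterion is valid in $\B$, so $\phi$ maps $\App$ onto $\Bpp$. By Theorem \ref{T:1}, it agrees on $\App$ with a Jordan *-isomorphism $J$.

Let $A\in\Ap$ and $C=J^{-1}(\phi(A))$. For all $X\in\App$ we have
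\[
\|C\sigma X\|=\|J(C)\sigma J(X)\|=\|\phi(A)\sigma\phi(X)\|=\|A\sigma X\|.
\]
Let $\omega$ be a pure state with $\lambda(C,\omega)>0$, let $\mu>\omega(A)$, and choose $X$ as in (P3). Applying (P1) to $C+\epsilon I$ and $X$, and letting $\epsilon\downarrow0$, we obtain
\[
m(\lambda(C,\omega),\|X\|)\leq\|C\sigma X\|=\|A\sigma X\|\leq m(\mu,\|X\|).
\]
Hence $\lambda(C,\omega)\leq\omega(A)$, and this is also true when $\lambda(C,\omega)=0$. By symmetry, $\lambda(A,\omega)\leq\omega(C)$. Lemma \ref{L:unique} gives $C=A$.
\end{proof}

In the last proof, the use of large multiples of a test element follows \cite{M21} and \cite{CH1}.

\begin{proof}[Proof of Theorem \ref{T:5}]
Put $\alpha=f(0)$. Suppose first that $\alpha>0$ and $f\leq c$ for a constant $c$. Since $\dim\A\geq2$, there is $B\in\App$ with $\|B\|\geq c/\alpha$ and $\min\spec B<1$. By \eqref{E:KA},
\[
\|I\sigma X\|\leq c\leq\alpha\|B\|\leq\|B\sigma X\|,\quad X\in\App,
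\]
although $I\not\leq B$. So $\sigma$ is not order determining.

Now suppose that $\alpha=0$ or $f$ is unbounded. Let $A,B\in\App$ satisfy $\|A\sigma X\|\leq\|B\sigma X\|$ for all $X\in\App$. We have to show that $A\leq B$, the other implication being the monotonicity of $\sigma$. As $f$ is concave, $f'(t)$ decreases to a limit $\beta\geq0$ as $t\to\infty$, and $f(t)-\beta t$ increases to a limit $\gamma\leq\infty$. We have $\gamma>0$, because $f$ is not the identity.

Assume first that $\alpha>0$ and $\gamma<\infty$. Then $f$ is unbounded, so $\beta>0$. By \eqref{E:KA}, for each $X\in\App$ we have $A\sigma(sX)-\beta sX\to\gamma A$ in norm as $s\to\infty$, and likewise for $B$. Therefore
\[
\limsup_{s\to\infty}\bigl(\|sX+A\|-\|sX+B\|\bigr)\leq0.
\]
Take $X=A-B+cI$ with $c>\|B\|$. Then $\|sX+A\|=\|(s+1)X+B\|-c$. The function $s\mapsto\|sX+B\|-s\|X\|$ is nonincreasing and nonnegative, hence convergent. So the upper limit above equals $\|X\|-c$. Thus $X\leq cI$, which means that $A\leq B$.

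It remains to consider the case where $\alpha=0$ or $\gamma=\infty$. Fix a pure state $\omega$, put $a=\lambda(A,\omega)$, and let $b>\lambda(B,\omega)$. We prove that $a\leq b$. Lemma \ref{L:exc}, applied to $-B^{-1}$, gives $\eta>0$ and $K\in\Kw$ with $B^{-1}\geq(b^{-1}+\eta)I-K$. For $s>0$, let $X$ be the positive part of $s(I-K/\eta)$. Then
\[
\omega(X)=\|X\|=s,\qquad X^{1/2}B^{-1}X^{1/2}\geq X/b.
\]
The function $f_0=f-\alpha$ is positive and operator monotone on $\pos$. Hence $t/f_0(t)$ is operator monotone (see \cite{KA}), and $h(t)=f_0(t)/t$ is operator decreasing. With $V=B^{-1/2}XB^{-1/2}$ and $\delta>0$, the identity $ZZ^*h(ZZ^*+\delta I)=Zh(Z^*Z+\delta I)Z^*$ for $Z=B^{-1/2}X^{1/2}$ gives
\begin{align*}
B^{1/2}Vh(V+\delta I)B^{1/2}&=X^{1/2}h(X^{1/2}B^{-1}X^{1/2}+\delta I)X^{1/2}\\
&\leq Xh(X/b+\delta I)\leq bf_0(s/b)I.
\end{align*}
By Dini's theorem, $th(t+\delta)\to f_0(t)$ uniformly on bounded intervals as $\delta\downarrow0$. Writing $m(x,s)=xf(s/x)$, we deduce that $\|B\sigma X\|\leq\alpha\|B\|+m(b,s)$.

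The element $X_\epsilon=(1-\epsilon)X+\epsilon sI$, $0<\epsilon<1$, is invertible and satisfies $\omega(X_\epsilon)=\|X_\epsilon\|=s$. By (P1), $m(a,s)\leq\|A\sigma X_\epsilon\|\leq\|B\sigma X_\epsilon\|$. Letting $\epsilon\downarrow0$, we arrive at
\begin{equation}\label{E:last}
m(a,s)-m(b,s)\leq\alpha\|B\|,\quad s>0.
\end{equation}
If $\alpha=0$, this gives $a\leq b$. Let $\gamma=\infty$. By concavity, $q(t)=f(t)-tf'(t)$ is increasing, and $f(x)\leq q(t)+xf'(t)$ for all $x,t>0$. Hence $\lim_{t\to\infty}q(t)\geq f(x)-\beta x$ for every $x$, so $q(t)\to\infty$. If we had $a>b$, then
\[
m(a,s)-m(b,s)=\int_b^aq(s/x)\,dx\geq(a-b)q(s/a)\to\infty
\]
as $s\to\infty$, contrary to \eqref{E:last}.

We have shown that $\lambda(A,\omega)\leq\lambda(B,\omega)$ for every pure state $\omega$. Therefore $B^{-1}\leq A^{-1}$, and $A\leq B$.
\end{proof}

Two questions are left open by our arguments. The Jordan *-isomorphism was obtained by differentiating at the unit, and we do not know whether Theorem \ref{T:4} holds for every nontrivial Kubo-Ando mean in algebras without unit, as it does for the arithmetic mean \cite{HO}. We also do not know whether surjectivity can be omitted from Theorem \ref{T:2} when $\A=\B$ is a full matrix algebra.

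\end{document}
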